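\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering On the finiteness of the number of Weyl--Heisenberg SICs
in a prime dimension.}

Systems of $d^2$ equiangular lines in $\C^d$, called SICs, have been found in a
great many dimensions, nearly always as the orbit of one vector under the
Weyl--Heisenberg group (Zauner, \emph{Quantendesigns}, Vienna 1999; Renes,
Blume-Kohout, Scott and Caves, J.~Math.\ Phys.~45, 2004; Scott and Grassl,
ibid.~51, 2010). Besides asking whether such orbits always exist, one may ask how
many there are. For $d=3$ they form a continuous family. For every $d>3$ their
number is conjectured to be finite; this would explain why the known ones have
algebraic coordinates, which is the starting point of their arithmetic theory
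(Appleby, Flammia, McConnell and Yard, Found.\ Phys.~47, 2017). Elimination
decides the question in single small dimensions, but to my knowledge no proof
covering infinitely many dimensions has been given. The conjecture is proved
below for all prime dimensions; composite dimensions are not reached. The method
is the one by which Minding found the degree of a final equation (Crelle's
Journal 22, 1841, p.~178): the unknowns are expanded in descending powers of a
parameter, and one works with the degrees and first terms of the series.

Let $p$ be an odd prime and $\zeta=e^{2\pi i/p}$. All indices lie in the field
$\F_p$. For $q=(k,l)\in\F_p^2$ define the operator $D_q$ on $\C^p$ by
$(D_qx)_{j+k}=\zeta^{l(j+k/2)}x_j$. These $p^2$ operators form a basis of the
$p\times p$ matrices, and
\[
D_qD_{q'}=\zeta^{[q,q']/2}D_{q+q'},\qquad [q,q']=lk'-kl'.
\]
A unit vector $\psi$ is called \emph{fiducial} if $|\psi^*D_q\psi|^2=1/(p+1)$ for
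all $q\ne0$; the lines through the vectors $D_q\psi$ then form a SIC. Replace
$\psi$ and $\bar\psi$ by independent vectors $x$ and $y$, and put
\[
1.\qquad A(q)=y^TD_qx=\sum_jx_jy_{j+k}\,\zeta^{l(j+k/2)},\qquad c=\frac1{p+1}.
\]
The equations to be studied are
\[
2.\qquad A(0)=1,\qquad A(q)A(-q)=c\quad(q\neq0).
\]
They involve only the matrix $\Pi=xy^T$, and solutions will be counted by this
matrix. The result is the following.

\medskip
\emph{If $p\ge5$ is prime, the equations $(2.)$ have only finitely many complex
solutions $\Pi$. There are at most $4^{p-1}\binom{2p-2}{p-1}$ of them, and their
entries are algebraic numbers. In particular there are only finitely many
fiducial vectors in $\C^p$, up to phase.}
\medskip

It will be convenient to have $(2.)$ in a second form. Taking the Fourier
transform of $A(k,l)A(-k,-l)$ with respect to $l$, we obtain for all $k,m\in\F_p$
\[
3.\qquad \sum_i x_i\,y_{i+k}\,y_{i+m}\,x_{i+k+m}=c\,(\delta_k+\delta_m),
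\]
where $\delta_0=1$ and $\delta_k=0$ otherwise. Conversely $(3.)$ and
$\sum x_iy_i=1$ imply $(2.)$.

Three known facts will be used. First, for every $S\in SL_2(\F_p)$ there is a
unitary $U$ with $UD_qU^{-1}=D_{Sq}$ for all $q$ (the Weil representation; see
Appleby, J.~Math.\ Phys.~46, 2005). Replacing $x,y$ by $Ux,(U^{-1})^Ty$ changes
$A(q)$ into $A(S^{-1}q)$ and preserves $(2.)$. Secondly, nonempty sets
$X,Y\subset\F_p$ satisfy $|Y-X|\ge\min(p,|X|+|Y|-1)$, by the theorem of Cauchy
and Davenport. Thirdly, a nonzero function $\varphi:\F_p\to\C$ and its Fourier
transform satisfy $|\supp\varphi|+|\supp\hat\varphi|\ge p+1$, by Chebotarev's
theorem (Tao, Math.\ Res.\ Lett.~12, 2005). The third fact enters in this form.

\medskip
I. \emph{If $\varphi,\chi:\F_p\to\C$ are nonzero and
$\sum_i\varphi(i)\chi(i+m)=0$ for all $m$, then
$|\supp\varphi|+|\supp\chi|\ge p+2$. Consequently
$\supp\chi-\supp\varphi=\F_p$, and in particular the two supports meet.}
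\medskip

Indeed $\hat\varphi(-l)\hat\chi(l)=0$ for all $l$, so the supports of the two
transforms have together at most $p$ elements.

Suppose now that $(2.)$ has infinitely many solutions. They form an affine
algebraic set, which then contains an irreducible curve, and at some point of the
smooth projective model of this curve an entry of $\Pi$ has a pole. Let $1/t$ be
a local parameter there. We obtain a solution whose coordinates $x_i,y_i$ are
Laurent series in descending powers of $t$. Denote their degrees by $a_i,b_i$,
the zero series having degree $-\infty$, and put $a=\max a_i$, $b=\max b_i$.
Because of the pole, $a+b>0$. We shall show that this forces $p=3$.

Let $\xi,\eta\in\C^p$ be the coefficients of $t^a$ in $x$ and of $t^b$ in $y$.
They are nonzero, and $B(q)=\eta^TD_q\xi$ is the coefficient of $t^{a+b}$ in
$A(q)$. The right sides of $(2.)$ are constant, so
\[
4.\qquad B(q)B(-q)=0\quad\text{for all }q .
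\]
This is not yet a contradiction, since it holds when $\xi$ and $\eta$ are two
different coordinate vectors. What can be deduced from it is the following.

\medskip
II. \emph{If $\xi,\eta\ne0$ and $(4.)$ holds, then $B$ vanishes at all points of
some affine line of $\F_p^2$.}
\medskip

To prove this, fix $r\in\F_p^2$ and put $\Gamma(q)=B(r+q)B(r-q)$. By the
multiplication rule, $\Gamma(q)$ is the product of $\eta^TD_rD_q\xi$ and
$\eta^TD_rD_{-q}\xi$. Summation over $l$ shows that
$\sum_qD_q\otimes D_{-q}=pW$, where $W$ exchanges the two tensor factors.
Conjugating by $D_s\otimes1$ gives
$\sum_q\zeta^{[s,q]}D_q\otimes D_{-q}=p\,(D_s\otimes D_{-s})W$. Applying this to
$\xi\otimes\xi$, we find
\[
5.\qquad \sum_q\zeta^{[s,q]}\,\Gamma(q)=p\,\Gamma(s)\quad\text{for all }s .
\]

Extend the $p$-adic absolute value to $\C$. Its residue field $K$ is
algebraically closed of characteristic $p$, and $|p|=|\zeta-1|^{p-1}$. The
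function $B$ is not identically zero, because the $D_q$ span the matrices, so we
may scale $\xi$ to make $\max|B(q)|=1$. Let $f:\F_p^2\to K$ be the reduction of
$B$, and $\bar\Gamma$ that of $\Gamma$. The function
\[
\Bigl(\frac{\zeta^k-1}{\zeta-1}\Bigr)^{\mu}
\Bigl(\frac{\zeta^l-1}{\zeta-1}\Bigr)^{\nu}
\]
reduces to $k^\mu l^\nu$, and it is $(\zeta-1)^{-\mu-\nu}$ times an integer
combination of characters of $\F_p^2$. Hence $(5.)$ gives
$\sum_q\bar\Gamma(q)k^\mu l^\nu=0$ whenever $\mu+\nu\le p-2$. Write $\bar\Gamma$
as a polynomial in $k,l$ with exponents below $p$, and let $k^il^j$ be one of its
monomials of highest degree. For $\mu=p-1-i$ and $\nu=p-1-j$ the last sum equals
the coefficient of that monomial, so $i+j\le p-1$. Thus $f$ is nonzero and has
the two properties
\[
6.\qquad f(q)f(-q)=0,\qquad
\deg_q\bigl(f(r+q)f(r-q)\bigr)\le p-1\quad\text{for every }r .
\]
Here the degree of a function is the least degree of a polynomial representing
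it. We claim that \emph{a nonzero function with the properties $(6.)$ is constant
along the lines of some direction in $\F_p^2$}. This will prove II, for then $f$,
and hence $B$, has no zero on some affine line, and by $(4.)$ the function $B$
vanishes on the negative of that line.

Put $n=(p-1)/2$. Let $u,w$ be any two independent linear forms in $k,l$ with
coefficients in $K$. As functions on $\F_p^2$, the powers $u^p$ and $w^p$ are
again linear forms. By rewriting $p$-th powers, every function acquires a unique
\emph{reduced} expression in the monomials $u^iw^j$ with $0\le i,j\le p-1$, and
the degree of this expression is the degree of the function. The monomials of $f$
will always mean those of its reduced expression.

Give $u$ the weight $1$ and $w$ a weight $\lambda\ge1$. Call $\lambda$ admissible
if $\lambda<p$ or if $u^p=u$; in either case, rewriting a $p$-th power lowers the
weight. Let $f^*$ be the heaviest part of $f$, and write $u_r,w_r,u_q,w_q$ for
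the values of $u,w$ at $r$ and at $q$. A monomial of $f^*(r+q)f^*(r-q)$ whose
four exponents are below $p$ appears with the same coefficient in the reduced
expression of $f(r+q)f(r-q)$. So $(6.)$ gives the rule: \emph{for admissible
$\lambda$, every monomial of $f^*(r+q)f^*(r-q)$ with exponents below $p$ has
degree at most $p-1$ in $u_q,w_q$.}

Suppose for instance that $f^*$ is a single term $u^\alpha w^\beta$. The product
is then a nonzero multiple of $(u_r^2-u_q^2)^\alpha(w_r^2-w_q^2)^\beta$. It
contains the monomial in which $u_q$ and $w_q$ have the exponents
$2\min(\alpha,n)$ and $2\min(\beta,n)$, and all four exponents of this monomial
are below $p$. Hence $\min(\alpha,n)+\min(\beta,n)\le n$, and therefore
\[
7.\qquad \alpha=0,\quad\text{or}\quad\beta=0,\quad\text{or}\quad\alpha+\beta\le n .
\]

Let $N$ be the degree of $f$. We have $N>n$, since otherwise $f(q)f(-q)$ would be
a nonzero polynomial of degree below $p$, and so a nonzero function. Choose $u,w$
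so that $w^N$ is not a monomial of $f$. This is automatic if $N\ge p$, and
otherwise we take for $u$ a linear factor of the highest homogeneous part of $f$.
For $\lambda$ slightly greater than $1$, the part $f^*$ is the term
$u^\alpha w^\beta$ of degree $N$ with the largest $\beta$. Here $\alpha\ge1$, so
$(7.)$ gives $\beta=0$. Thus $n<N\le p-1$, and the highest homogeneous part of
$f$ is a multiple of $u^N$. This remains true for every choice of $w$.

We show next that, for every choice of $w$, all monomials $u^iw^j$ of $f$ satisfy
\[
8.\qquad i+pj\le pn .
\]
This is clear if none of them contains $w$. Otherwise let $\lambda$ be the least
value of $(N-i)/j$ over the monomials with $j\ge1$. Then $1<\lambda\le N<p$, so
$\lambda$ is admissible, and $i+\lambda j\le N$ for all monomials. Since
$i+pj\le(p/\lambda)(i+\lambda j)$, it is enough to prove $N\le\lambda n$. For
$\lambda\ge2$ this follows from $N\le2n$.

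Let then $1<\lambda<2$. The part $f^*$ contains $u^N$ and at least one other
term; let $u^\alpha w^\beta$ be the one with the least positive $\beta$. As
$\lambda\beta=N-\alpha$ is an integer, $\beta\ge2$. The terms of
$f^*(r+q)f^*(r-q)$ of degree $\beta$ in $w_r,w_q$ make up a nonzero multiple of
$R(r,q)+R(r,-q)$, where
\[
R(r,q)=(u_r+u_q)^N(u_r-u_q)^\alpha(w_r-w_q)^\beta .
\]
Put $\mu=\min(N+\alpha,p-1)$, and choose $\nu\in\{\beta-1,\beta\}$ so that
$\mu+\nu$ is even. The monomial
$u_q^\mu w_q^\nu u_r^{N+\alpha-\mu}w_r^{\beta-\nu}$ has exponents below $p$. Its
coefficient in $R(r,q)+R(r,-q)$ is $\pm2\binom\beta\nu\kappa$, where $\kappa$ is
the coefficient of $z^\mu$ in $(1+z)^N(1-z)^\alpha$. If $\mu=N+\alpha$, then
$\kappa=\pm1$. If not, then $\mu=p-1<N+\alpha<2p-2$, and
\[
\kappa=-\sum_{z\in\F_p}(1+z)^N(1-z)^\alpha
=-2^{N+\alpha}\sum_{z\in\F_p}z^N(1-z)^\alpha
=\pm2^{N+\alpha}\binom{\alpha}{p-1-N}.
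\]
In both cases $\kappa\ne0$ in $K$, so the rule gives $\mu+\nu\le p-1$. Since
$\nu\ge1$, it follows that $\mu=N+\alpha$ and $N+\alpha+\beta\le p$. Hence
$\alpha+\beta\le p-N\le n$, and $N=\alpha+\lambda\beta\le\lambda n$. This proves
$(8.)$.

Two cases remain. If $u^p$ is not proportional to $u$, take $w=u^p$. Then $u$ is
injective on $\F_p^2$, and by $(8.)$ the function $f$ is a polynomial in $u$ of
degree at most $pn$. This polynomial is nonzero, because the exponents $i+pj$ are
distinct. So $f$ has at most $(p^2-p)/2$ zeros, whereas $f(q)f(-q)=0$ requires at
least $(p^2+1)/2$. This case is therefore impossible.

If $u^p$ is proportional to $u$, we may scale $u$ to have coefficients in $\F_p$,
and we take $w$ with coefficients in $\F_p$ as well. Write
$f=\sum_{j\le E}g_j(u)w^j$ with $g_E\neq0$; by $(8.)$, $E\le n$. For each
$u_0\in\F_p$ the polynomial $f(u_0,w)f(-u_0,-w)$ has degree below $p$ and
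vanishes on $\F_p$, so one of its two factors is the zero polynomial. Hence $g_E$
has at least $n+1$ roots, and its degree $\alpha$ exceeds $n$. Every $\lambda$ is
now admissible, and for large $\lambda$ the part $f^*$ is the single term
$u^\alpha w^E$. By $(7.)$, $E=0$. Thus $f$ depends on $u$ alone, which proves the
claim and with it II.

\medskip
We return to the series $x_i,y_i$. After a substitution from $SL_2(\F_p)$, which
does not change $a$ and $b$, the line given by II is $k=k_0$. By the Fourier
formula $(1.)$, this means that $\xi_j\eta_{j+k_0}=0$ for all $j$. Put
\[
9.\qquad h_k=\max_i\,(a_i+b_{i+k}).
\]
The largest of these numbers is $a+b$, while $h_{k_0}<a+b$. So \emph{the $h_k$
are not all equal}; this is all that we retain from II.

Equation $(3.)$ with $m=0$ shows that $h_k+h_{-k}\ge0$. In particular the $h_k$
are finite and $h_0\ge0$. Let $\varphi_k(i)$ be the coefficient of $t^{h_k}$ in
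$x_iy_{i+k}$, and $\chi_k(i)$ the coefficient of $t^{h_{-k}}$ in $y_ix_{i+k}$.
Their supports $S_k$ and $T_k$ are nonempty. The coefficient of $t^{h_k+h_{-k}}$
on the left of $(3.)$ is $\sum_i\varphi_k(i)\chi_k(i+m)$. If $h_k+h_{-k}>0$, this
sum vanishes for all $m$, so by I there is an $i\in S_k\cap T_k$. Then
$h_k+h_{-k}$ is the degree of $x_iy_i\cdot x_{i+k}y_{i+k}$, which is at most
$2h_0$. Thus in all cases
\[
10.\qquad 0\le h_k+h_{-k}\le2h_0 .
\]
Let $P=S_0=T_0$ be the set of indices with $a_i+b_i=h_0$. For $i,j\in P$ we have
$a_i+b_j\le h_{j-i}$ and $a_j+b_i\le h_{i-j}$, and the left sides add up to
$2h_0$. By $(10.)$ both are equalities, so that
\[
11.\qquad h_{j-i}=h_0+a_i-a_j,\qquad i\in S_{j-i}\cap T_{j-i}\qquad(i,j\in P).
\]

It follows that $h_0=0$. For suppose $h_0>0$. Then I, applied with $k=0$, gives
$|P|\ge(p+3)/2$ and $P-P=\F_p$. Since the $h_k$ are not all equal, $(11.)$ shows
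that $a_i$ is not constant on $P$. Let $X$ be the part of $P$ where $a_i$ is
largest, and $Y$ the rest. By $(11.)$ we have $h_k>h_0$ on $Y-X$ and $h_k<h_0$ on
$X-Y$, so these two sets are disjoint. But by the theorem of Cauchy and Davenport
each has at least $|P|-1>p/2$ elements, a contradiction.

So $h_0=0$, and $h_{-k}=-h_k$ by $(10.)$. The constant term of $(3.)$ now reads
\[
12.\qquad \sum_i\varphi_k(i)\chi_k(i+m)=c\,(\delta_k+\delta_m).
\]
Write $\rho_i=\varphi_0(i)=\chi_0(i)$, which is nonzero exactly for $i\in P$. The
case $k=0$ gives
\[
13.\qquad \sum_i\rho_i^2=2c,\qquad \sum_i\rho_i\rho_{i+m}=c\quad(m\ne0).
\]
Hence again $P-P=\F_p$, and by $(11.)$ the degree $a_i$ is not constant on $P$.

Now fix $k\ne0$, and let $i\in S_k$, $j\in T_k$. The product
$x_iy_{i+k}\cdot y_jx_{j+k}$ has degree $0$. It can also be grouped as
$x_iy_j\cdot x_{j+k}y_{i+k}$, where the two factors have degrees at most
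$h_{j-i}$ and $-h_{j-i}$. Therefore $h_{j-i}=a_i+b_j$. We claim that in fact
\[
14.\qquad h_{j-i}=a_i+b_j=0\qquad(k\ne0,\ i\in S_k,\ j\in T_k).
\]
Let $S'$ be the part of $S_k$ where $a_i$ is largest, $T'$ the part of $T_k$
where $b_j$ is largest, and $\gamma$ the sum of these two largest values. If
$m\in T'-S'$, then $h_m=\gamma$. Every pair $(i,j)\in S_k\times T_k$ with $j-i=m$
then has $a_i+b_j=\gamma$, and so lies in $S'\times T'$. For such $m$, the sum in
$(12.)$ is therefore unchanged when $\varphi_k$ is restricted to $S'$ and
$\chi_k$ to $T'$; for all other $m$ the restricted sum is empty. Suppose that
$\gamma\ne0$. Then $0\notin T'-S'$, because $h_0=0$, so by $(12.)$ the restricted
sum vanishes for every $m$. By I we get $T'-S'=\F_p$, a contradiction. Hence
$\gamma=0$. The same argument applies to the smallest values of $a_i$ and $b_j$,
and $(14.)$ follows.

The $i$-th term of $(3.)$ has degree $0$ exactly when $i\in S_k$ and
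$i+m\in T_k$. By $(14.)$, if this happens with $k\ne0$, then $h_m=0$. But the
term is symmetric in $k$ and $m$; so if it happens with $m\neq0$, then $h_k=0$.
Consequently, when $h_k\ne0$, the sets $S_k$ and $T_k$ consist of one and the
same single element.

Divide $P$ into classes according to the value of $a_i$; there are at least two.
If $i$ and $j$ lie in different classes and $k=j-i$, then $h_k\ne0$ and
$S_k=T_k=\{i\}$, by $(11.)$ and what has just been shown. Equation $(12.)$ with
$m=0$ becomes
\[
15.\qquad \rho_i\rho_j=c\qquad(i,j\text{ in different classes}).
\]
In particular $\rho_i$ is constant on each class. If there were three or more
classes, $(15.)$ would give $\rho_i^2=c$ on all of $P$, and $(13.)$ would give
$|P|=2$, which is absurd. So there are two classes $P'$ and $P''$, on which
$\rho_i$ takes values $\rho'$ and $\rho''$ with $\rho'\rho''=c$.

Suppose that one of them, say $P'$, has two elements differing by $k\ne0$. Then
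$h_k=0$. Every $i$ with $i,i+k\in P$ lies in $S_k$ by $(11.)$, and $a_i$ is
constant on $S_k$ by $(14.)$. So every such $i$ lies in $P'$, and by $(11.)$ so
does $i+k$. If $\nu\ge1$ is the number of these $i$, the second equation $(13.)$
gives $\nu\rho'^2=c$, whence $\rho''^2=\nu c$. The first equation $(13.)$ becomes
\[
\frac{|P'|}{\nu}+\nu\,|P''|=2 ,
\]
which is impossible with $|P'|\ge2$ and $|P''|\ge1$. Therefore $P$ has exactly
two elements, and $\F_p=P-P$ has three. \emph{Thus an infinite set of solutions
can occur only for $p=3$.}

The remaining assertions follow at once. For $p\ge5$ the solutions form a finite
set defined by equations with rational coefficients in the entries of $\Pi$,
namely $(3.)$, $\operatorname{tr}\Pi=1$ and the $2\times2$ minors; so these
entries are algebraic. Each solution is an isolated point of the common zero set,
in $\mathbb P^{p-1}\times\mathbb P^{p-1}$, of the forms
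$(p+1)A(q)A(-q)-A(0)^2$, $q\neq0$, which have bidegree $(2,2)$. The forms of this
bidegree embed the product as a variety of degree $4^{p-1}\binom{2p-2}{p-1}$, and
a linear section of a variety has at most as many irreducible components as its
degree (Fulton, \emph{Intersection Theory}, \S12.3). This gives the stated bound.

Moreover, Zhu has shown that in a prime dimension other than $3$ every SIC which
is the orbit of a group of unitaries is the orbit of a unitary conjugate of the
Weyl--Heisenberg group (J.~Phys.~A 43, 2010, 305305). Hence \emph{in each prime
dimension $p\ge5$ there are only finitely many group-covariant SICs, up to
unitary equivalence.}

As an example, let $p=3$, so that $c=\frac14$, and take
\[
x=(0,\;1,\;t),\qquad y=\Bigl(0,\;\frac12,\;\frac1{2t}\Bigr).
\]
These satisfy $(2.)$ for every $t\ne0$, and for $|t|=1$ they give the known
family of fiducial vectors $(0,1,t)/\sqrt2$. The degrees are $a_1=b_1=0$,
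$a_2=1$, $b_2=-1$, whence $h_0=0$, $h_1=-1$, $h_2=1$. The set $P=\{1,2\}$ falls
into two classes of one element each, and $\rho_1=\rho_2=\frac12$. This is exactly
the case left over by the proof. For $p=5$, on the other hand, the theorem allows
at most $4^4\cdot70=17920$ complex solutions, while the numerical enumeration of
Renes, Blume-Kohout, Scott and Caves gives $80$ SICs, that is, $2000$ fiducial
vectors. No sharpness is claimed for the bound.

\medskip
\textbf{Postscript.} The closest earlier result known to me is Haagerup's theorem
that there are only finitely many cyclic $p$-roots when $p$ is prime
(arXiv:0803.2629). The plan of examining a solution at infinity by means of
Chebotarev's theorem is his. In that problem the first terms already yield a
contradiction. Here they cannot, and both statement II and the analysis of the
degrees $h_k$ are needed. Reduction modulo $\zeta-1$ is the device of the usual
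proofs of Chebotarev's theorem. The form $(3.)$ of the equations is due to
Khatirinejad (J.~Algebraic Combin.~28, 2008) and to Appleby, Dang and Fuchs
(Entropy 16, 2014), and $(5.)$ is a case of the identity known in radar theory as
Sussman's. Series at infinity have been used to prove finiteness in celestial
mechanics by Hampton and Moeckel (Invent.\ Math.~163, 2006) and by Jensen and
Leykin (arXiv:2301.02305).

For SICs themselves, Bruzda, Goyeneche and \.Zyczkowski (Phys.\ Rev.~A 96, 2017)
verified by rank computations that particular known solutions in small dimensions
are isolated; the theorem above applies to all solutions, known or not, in every
prime dimension $p\ge5$. It says nothing about their existence, for which see the
conditional construction of Appleby, Flammia and Kopp (arXiv:2501.03970). Finally,
both I and II use that $p$ is prime, and I is false in every composite order. The
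conjecture for composite dimensions is therefore left open here.

\end{document}
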